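\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\PPP}{\mathcal P}
\newcommand{\nef}{\mathcal N}
\newcommand{\SSSS}{\mathfrak S}
\newcommand{\OG}{\mathrm O}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dual}{^{\vee}}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\weyl}{\mathbf w}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Co}{\mathrm{Co}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[15-nodal quartic surfaces and graphs on six vertices]
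{The automorphism group of a 15-nodal quartic surface via graphs on six vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, without machine computation, the theorem of Dolgachev and Shimada that
presents the birational automorphism group of a general $15$-nodal quartic
surface by generators and relations.
\end{abstract}

\maketitle

\section{Introduction}

The quartic surfaces in $\PP^3$ with the largest possible number of nodes,
sixteen, are the Kummer surfaces. Kondo~\cite{Kondo} found generators for the
birational automorphism group of a general one, using automorphisms constructed
by Keum~\cite{Keum}, and Ohashi~\cite{Ohashi} found a second generating set.
Here we consider a complex quartic surface $X$ whose singularities are fifteen
nodes. We assume that its minimal resolution $Y$ is general in the following
sense:
\begin{enumerate}[(i)]
\item the Picard number of $Y$ is $16$;
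\item the transcendental lattice of $Y$ has no Hodge isometries other than $\pm1$.
\end{enumerate}
Dolgachev and Shimada~\cite{DS} gave $264$ generators of $\Aut(Y)$, together with
defining relations attached to $5235$ faces of a fundamental domain. Their proof
is the only one we know of. It uses a computer to list the walls of the domain,
to find the matrices of the generators, to detect the faces by linear
programming, and to walk around each face. We prove the same results, with the
same generators and relations, by hand. They are Theorems~\ref{thm:gens}
and~\ref{thm:rels}.

We keep the framework of Borcherds' method (\cite{Bor1}, \cite{Bor2}) and the
root system $7A_1+A_3$, which is derived in~\cite{DS} from Kondo's embedding.
The computations are replaced by three observations.
\begin{enumerate}[(1)]
\item The nodes are indexed by the edges of the complete graph on six vertices,
so a divisor class is a degree together with a weighted graph. A single
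identity, \eqref{eq:key} below, forces the walls to be a few small graphs. No
coordinates on the Leech lattice are needed.
\item The discriminant form has automorphism group $\{\pm1\}\times\SSSS_6$. Hence
any isometry that crosses a wall inside the nef cone becomes an automorphism
after a permutation of the six vertices. Reflections, six classical involutions
and one further formula suffice.
\item The faces are found by counting common edges of two graphs, and all the
relations come from three rules for transforming a graph (Lemma~\ref{lem:rules}).
\end{enumerate}

Sorting walls by Dynkin diagrams is the practice of Kondo~\cite{Kondo} and
Dolgachev--Keum~\cite{DK}. Reading relations from diagrams with two additional
vertices is an idea of Borcherds~\cite{Bor2} and Brink--Howlett~\cite{BH}. Graphs
occur in~\cite{DS} as labels for the output of the computation, and we retain
the names and the numbering used there. No result of~\cite{DS} enters our proofs.
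From Dolgachev~\cite{PartI} we take the configuration of trope-conics and the
action on $\Pic(Y)$ of two classical kinds of involutions.

Sections~\ref{sec:prelim} and~\ref{sec:Borcherds} state the general theorems that
we use. Section~\ref{sec:lattice} determines the fundamental domain.
Section~\ref{sec:aut} constructs the generators, finds the faces, and ends with
the main theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}\label{subsec:lattices}
All lattices are even. We write $x^2=\intf{x,x}$ and call $x$ a \emph{root} if
$x^2=-2$. Isometries act on the left. For a lattice $M$ of signature $(1,n)$ we
fix a positive cone $\PPP_M$, with stabilizer $\OG^+(M)$. The hyperplanes
orthogonal to roots cut $\PPP_M$ into closed \emph{Weyl chambers}. The
\emph{simple roots} of a Weyl chamber are the roots that define its walls and are
non-negative on it.

The \emph{discriminant form} of $M$ is $x^2 \bmod 2\Z$ on $M\dual/M$. Suppose that
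an isomorphism $S\dual/S\to R\dual/R$ changes the sign of this form. Then the sums
$v+u\in S\dual\oplus R\dual$ whose terms have corresponding classes form an even
unimodular lattice, in which $S$ and $R$ are orthogonal complements of each other.
A pair of isometries of $S$ and $R$ that is compatible with the isomorphism extends
to this lattice \cite[\S\S1.5--1.6]{Nikulin}.

\subsection{$K3$ surfaces}
The nef classes in the positive cone of $\Pic(Y)$ form a Weyl chamber $\nef$.
Under assumption~(ii), the Torelli theorem~\cite{PSS} reads as follows.

\begin{proposition}\label{prop:Torelli}
If the discriminant group of $\Pic(Y)$ is not killed by $2$, then $\Aut(Y)$ is
identified with the group of isometries of $\Pic(Y)$ that preserve $\nef$ and act
as $\pm1$ on the discriminant group.
\end{proposition}

\begin{proposition}[{\cite{SD}; see also \cite[Chapter~2]{Huy}}]\label{prop:SD}
Let $p$ be a nef class with $p^2=2$. Either $|p|$ defines a morphism $Y\to\PP^2$
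of degree $2$, or $p=2F+Z$ for an elliptic curve $F$ and a smooth rational curve
$Z$ with $\intf{F,Z}=1$.
\end{proposition}

In the first case the covering involution $\iota(p)\in\Aut(Y)$ is called the
\emph{double-plane involution} of $p$. It fixes $p$.

\section{Borcherds' method}\label{sec:Borcherds}

\subsection{Terminology}\label{subsec:terminology}
Let $L$ be an even unimodular lattice of signature $(1,25)$, and let $C$ be a Weyl
chamber of $L$.

\begin{theorem}[Conway~\cite{Conway}]\label{thm:Conway}
There is a vector $\weyl\in L$ in the closure of $\PPP_L$, with $\weyl^2=0$, such
that the simple roots of $C$ are the roots $r$ with $\intf{r,\weyl}=1$.
\end{theorem}

We use the standard description of the faces of a Weyl chamber
(\cite{Vinberg}, \cite[Chapter~5]{VS}). Distinct simple roots have non-negative
product. The faces of $C$ in $\PPP_L$ of codimension $n$ correspond, by
$K\mapsto C\cap K^\perp$, to the sets $K$ of $n$ simple roots with negative-definite
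Gram matrix. Such a set is a Dynkin diagram, and it is a basis of the system of
roots orthogonal to any relative interior point of the face.

Fix such a set $J$, and let $S=J^\perp\subset L$. The hyperplanes $r^\perp$, for the
roots $r\in L$ not orthogonal to $S$, cut $\PPP_S$ into \emph{induced chambers}.
One of them is $D=C\cap J^\perp$. Every Weyl chamber of $S$ is a union of induced
chambers. Writing $r_S\in S\dual$ for the projection of $r$, we obtain the
following.
\begin{enumerate}[(A)]
\item The walls of $D$ correspond bijectively to the simple roots $r$ with
$r_S^2<0$. We identify a wall with its \emph{wall vector} $r_S$.
\item Two walls $x=r_S$ and $y=r'_S$ meet in a face of codimension $2$ if and only
if $\intf{x,y}^2<x^2y^2$. The roots of $L$ orthogonal to this face then form a root
system with basis $J\cup\{r,r'\}$.
\end{enumerate}
A wall or face is \emph{outer} if it is orthogonal to a root of $S$, and
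\emph{inner} otherwise.

\subsection{Defining relations}
Let $\nef$ be the Weyl chamber of $S$ containing $D$. Suppose that a subgroup
$G\subset\OG^+(S)$ permutes the induced chambers in $\nef$ simply transitively.
For an inner wall $x$, let $\gamma_x\in G$ send $D$ to its neighbor across $x$.
Then $\gamma_x^{-1}=\gamma_{\bar x}$ for a unique inner wall $\bar x$. The chambers
around an inner face of codimension $2$, taken in cyclic order, are
$\gamma_{x_1}\cdots\gamma_{x_i}D$ for $1\le i\le l$, the last being $D$. We call
$(x_1,\dots,x_l)$ a \emph{cycle} of the face.

\begin{theorem}[Poincar\'e; {\cite[Chapter~2, Theorem~1.3]{VS}}]\label{thm:Poincare}
The $\gamma_x$ generate $G$. Defining relations are $\gamma_x\gamma_{\bar x}=1$ for
the inner walls, and $\gamma_{x_1}\cdots\gamma_{x_l}=1$ for one cycle of each inner
face of codimension $2$.
\end{theorem}

This expresses the fact that the interior of $\nef$ is simply connected.

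\section{The Picard lattice of a $15$-nodal quartic surface}\label{sec:lattice}

\subsection{Classes as graphs}
All graphs have vertex set $\{1,\dots,6\}$ and are regarded as sets of edges. A
\emph{double trio} $\theta=abc|def$ is a partition into two triples; we also view it
as a graph consisting of two triangles. We use the following graphs:
\begin{itemize}
\item the \emph{star} $\St_\nu$ of the five edges at $\nu$, and its complement
$\Co_\nu\cong K_5$;
\item the \emph{square} $[ab|cd]=\{ac,ad,bc,bd\}$;
\item the \emph{double edge} $(ab)$, that is, the edge $ab$ with weight $2$;
\item the \emph{tripod} $[abcdef]$, with \emph{triangle} $def$, \emph{leaves}
$a,b,c$ and \emph{legs} $ad,be,cf$;
\item the \emph{pentagon} $[abcde]=\{ab,bc,cd,de,ea\}$.
\end{itemize}

Let $h$ be the class of a plane section of $X$. By \cite[\S4]{PartI}, the
exceptional curves $E_\delta$ can be indexed by the fifteen edges $\delta$ so that
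the ten trope-conics have the classes
\[
T_\theta=\tfrac12\Bigl(h-\sum_{\delta\in\theta}E_\delta\Bigr).
\]
We also write $T_{abc}$ for $T_{abc|def}$. Let $S$ be the lattice generated by the
$E_\delta$ and the $T_\theta$. The group $\SSSS_6$ acts on $S$ and fixes $h$.

We give a vector $x$ the coordinates $(d,m)$, where $d=\intf{x,h}$ and
$m_\delta=\intf{x,E_\delta}$, and regard $m$ as a weighted graph. Put
$m(\Gamma)=\sum_{\delta\in\Gamma}m_\delta$ and $|m|=\sum_\delta m_\delta$. Then
\begin{equation}\label{eq:form}
\intf{(d,m),(d',m')}=\frac{dd'}4-\frac12\sum_\delta m_\delta m'_\delta,
\qquad
\intf{(d,m),T_\theta}=\frac{d-m(\theta)}2 .
\end{equation}
A graph in Table~\ref{table:walls} also stands for the vector with the value of
$d$ given there. The last two columns of the table will be explained below.

\begin{table}[ht]
\[
\begin{array}{clccclc}
\text{Type}&\text{graph }m&d&\text{number}&x^2&u&(e,n)\\ \hline
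1&\theta\quad(x=T_\theta)&2&10&-2&0&(2,0)\\
2&-2\delta\quad(x=E_\delta)&0&15&-2&0&(2,0)\\
3&\text{perfect matching}&2&15&-1/2&\ba_0^*+\ba_i^*+\ba_j^*&(2,3)\\
4&K_{3,3}&4&10&-1/2&\ba_0^*+\bb_2^*&(0,1)\\ \hline
5&\text{star}&2&6&-3/2&\ba_0^*&(2,1)\\
6&\text{square}&2&45&-1&\ba_i^*+\ba_j^*&(2,2)\\
7&K_5&4&6&-1&\bb_2^*&(0,0)\\
8&\text{double edge}&2&15&-1&\bb_2^*&(0,0)\\
9&\text{tripod}&3&120&-3/4&\ba_i^*+\bb^*&(1,1)\\
10&\text{pentagon}&3&72&-1/4&\ba_0^*+\ba_i^*+\bb^*&(1,2)
\end{array}
\]
\caption{The wall vectors $x=(d,m)$}\label{table:walls}
\end{table}

An edge $\delta$ is \emph{odd} for $(d,m)$ if $m_\delta$ is odd.

\begin{lemma}\label{lem:S}
Let $(d,m)$ have integer coordinates.
\begin{enumerate}[\rm(a)]
\item It lies in $S$ if and only if either $d\equiv0\bmod4$ and the odd edges form
the empty graph or $K_{2,4}$, or $d\equiv2\bmod 4$ and they form a double trio or
$K_5$. Moreover $|S\dual/S|=2^7$.
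\item It lies in $S\dual$ if and only if every vertex has weighted valency
congruent to $d+|m|$ modulo $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lattice $S_0=\Z h+\sum\Z E_\delta\subset S$ consists of the vectors with $4\mid d$
and $m$ even. Sending a set $U$ of vertices to the vector with
\begin{equation}\label{eq:code}
d=2|U|,\qquad m_\delta=|U|+|U\cap\delta|
\end{equation}
turns symmetric difference into addition modulo $S_0$. Triples go to the $T_\theta$,
and they generate all subsets. So the image is $S/S_0$, and it consists of the $2^5$
classes listed in (a). The discriminant is $2^{17}/2^{10}$.

For (b), the condition is $m(\theta)\equiv d$ for all $\theta$. Modulo $2$, the
number $m(abc|def)$ is $|m|$ plus the sum of the valencies of $a,b,c$.
\end{proof}

\subsection{The discriminant form}
Let $R_0$ be the negative-definite root lattice $7A_1+A_3$, with simple roots
\[
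J=\{\ba_0,\ba_1,\dots,\ba_6,\ \bb_1,\bb_2,\bb_3\},
\]
where $\bb_2$ is the middle vertex of $A_3$. The dual basis satisfies
\begin{equation}\label{eq:dual}
(\ba_i^*)^2=-\frac12,\qquad
\bigl(\intf{\bb_i^*,\bb_j^*}\bigr)=-\frac14
\begin{pmatrix}3&2&1\\2&4&2\\1&2&3\end{pmatrix}.
\end{equation}
Put $R=R_0+\Z(\bb_2^*+\ba_1^*+\dots+\ba_6^*)$. This is an even lattice of
discriminant $2^7$. It has the same roots as $R_0$, because the vectors outside
$R_0$ have square at most $-4$. The group $R\dual/R$ is generated by
\[
u_0=\ba_0^*,\qquad u_i=\ba_i^*+\bb_1^*\quad(1\le i\le6).
\]
Let $i,j,k$ denote distinct non-zero indices, and let $\bb^*$ be $\bb_1^*$ or
$\bb_3^*$. The $64$ classes generated by $u_1,\dots,u_6$ are represented by the
following vectors:
\begin{equation}\label{eq:classes}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccc}
&0&\bb_2^*&\ba_i^*+\ba_j^*&\ba_i^*+\ba_j^*+\bb_2^*&\ba_i^*+\bb^*&
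\ba_i^*+\ba_j^*+\ba_k^*+\bb_1^*\\ \hline
\text{number}&1&1&15&15&12&20\\
u^2&0&-1&-1&-2&-5/4&-9/4
\end{array}
\end{equation}
The other $64$ are obtained by adding $\ba_0^*$, which lowers $u^2$ by $1/2$.

Let $c_0$ be a star. Let $c_1,\dots,c_6$ be the six tripods $[abc456]$, each
multiplied by the sign of the permutation $abc$ of $123$.

\begin{lemma}\label{lem:disc}
\begin{enumerate}[\rm(a)]
\item The assignment $c_i\mapsto u_i$ is an isomorphism $S\dual/S\to R\dual/R$ that
changes the sign of the form. It sends $(2,0)$ to $\bb_2^*$.
\item Every automorphism of the discriminant form of $R$ comes from $\OG(R)$. The
automorphism group of the discriminant form of $S$ is $\{\pm1\}\times\SSSS_6$.
\item We have $\Pic(Y)=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two of the six tripods share three edges if their signs agree, and four
otherwise. So for distinct $i,j\ge1$ we have $\intf{c_i,c_j}\equiv3/4$ and
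$\intf{c_0,c_i}\equiv0$ modulo $1$. Also $c_0^2\equiv1/2$ and $c_i^2\equiv5/4$
modulo $2$. These are the negatives of the values for the $u_i$. Since the form on
$R\dual/R$ is non-degenerate, every relation among the classes $c_i$ holds among the
$u_i$. Thus a subgroup of $S\dual/S$ maps onto $R\dual/R$, and both groups have order
$2^7$. Finally $2c_1\equiv(2,0)$ and $2u_1\equiv\bb_2^*$.

(b) By \eqref{eq:classes}, the only classes with $u^2\equiv-5/4$ are
$\pm u_1,\dots,\pm u_6$. An automorphism permutes these six pairs. It does so with a
common sign, because $\intf{u_i,u_j}=-3/4\not\equiv3/4$. It fixes $u_0$, the only
non-zero class orthogonal to them all. Hence it is induced, up to sign, by a
permutation of $\ba_1,\dots,\ba_6$, and the automorphism group has order $2\cdot6!$.
The permutation $(123)$ of the vertices moves the pairs $\pm c_i$. Every non-trivial
normal subgroup of $\SSSS_6$ contains $(123)$, so $\SSSS_6$ acts faithfully on these
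pairs.

(c) By assumption~(i), $\Pic(Y)/S$ is an isotropic subgroup of $S\dual/S$. By
\eqref{eq:classes} and~(b), the fifteen non-zero isotropic classes form one
$\SSSS_6$-orbit. So each of them contains a vector $(0,m)$ with $m$ a square. This
vector has self-intersection $-2$ and is orthogonal to $h$. It is not in $\Pic(Y)$,
where the only such vectors are the $\pm E_\delta$.
\end{proof}

By (b) there is a homomorphism
\[
\pi\colon\OG^+(S)\to\SSSS_6
\]
such that $g$ acts on $S\dual/S$ as $\pm\pi(g)$. It is the identity on $\SSSS_6$.
Proposition~\ref{prop:Torelli} becomes
\begin{equation}\label{eq:aut}
\Aut(Y)=\{\,g\in\OG^+(S)\mid g\nef=\nef,\ \pi(g)=1\,\}.
\end{equation}
Let $L$ be the unimodular lattice obtained by gluing $S$ and $R$ along~(a). It has
signature $(1,25)$. By (b), every element of $\OG^+(S)$ extends to $L$, and so
permutes the induced chambers.

\subsection{The walls}

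\begin{lemma}\label{lem:weyl}
There is a Weyl chamber $C$ of $L$ whose simple roots include $J$ and the
$E_\delta$, and for which
\[
\weyl=\alpha+\rho,\qquad \alpha=2h-\tfrac12\sum_\delta E_\delta,\qquad
\rho=\sum_{j\in J}j^*.
\]
The induced chamber $D=C\cap J^\perp$ lies in $\nef$.
\end{lemma}

\begin{proof}
Let $v+u$ be a root orthogonal to $h$, with $v=(0,m)\in S\dual$ and $u\in R\dual$.
Then $\sum m_\delta^2\le4$. If the sum is $0$, the root lies in $R_0$. If it is $4$,
then $u=0$ and $v\in S$, so $v=\pm E_\delta$. In the remaining cases
Lemma~\ref{lem:S}(b) shows that the odd edges form a perfect matching. Then
$u^2=-1/2$, so $u=\pm\ba_0^*$ and $v-c_0\in S$. But the odd edges of $v-c_0$ form two
triangles with a common vertex, contrary to Lemma~\ref{lem:S}(a).

Thus $J\cup\{E_\delta\}$ is a basis of the system of roots orthogonal to $h$. Take
the Weyl chamber $C\ni h$ that it determines. Theorem~\ref{thm:Conway} gives
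$\weyl=ch-\frac12\sum E_\delta+\rho$ with $c>0$, and
$0=\weyl^2=4c^2-\frac{15}2-\frac{17}2$ gives $c=2$. Finally, $\nef$ is the only Weyl
chamber of $S$ that contains $h$ and on which all the $E_\delta$ are non-negative.
\end{proof}

\begin{proposition}\label{prop:walls}
The wall vectors of $D$ are those of Table~\ref{table:walls}. Types $1$--$4$ are
outer and types $5$--$10$ are inner. The point $\alpha$ is interior to $D$, and the
stabilizer of $D$ in $\OG^+(S)$ is $\SSSS_6$.
\end{proposition}

\begin{proof}
Let $r=x+u$ be a simple root with $x=r_S=(d,m)$ and $x^2<0$. Then $J\cup\{r\}$ is a
Dynkin diagram, and $u$ is the sum of the $j^*$ over the neighbors $j$ of $r$. Let
$n$ be the number of neighbors among $\ba_0,\dots,\ba_6$. There is at most one other
neighbor. Put $e=2$ if there is none, $e=1$ if it is $\bb_1$ or $\bb_3$, and $e=0$ if
it is $\bb_2$. By \eqref{eq:dual},
\[
u^2=-\frac n2-1+\frac{e^2}4,\qquad \intf{\rho,u}=-\frac n2-2+\frac{e^2}2 .
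\]
The equations $r^2=-2$ and $\intf{r,\weyl}=1$ therefore read
\begin{equation}\label{eq:two}
x^2=-1+\frac n2-\frac{e^2}4,\qquad \intf{\alpha,x}=3+\frac{n-e^2}2 .
\end{equation}
In particular $n\le e+1$ and $\intf{\alpha,x}>0$. Substituting
$x^2=d^2/4-\sum m_\delta^2/2$ and $\intf{\alpha,x}=2d-|m|/2$, we get
\begin{equation}\label{eq:key}
|m|=4d-6-n+e^2,\qquad 2\sum_\delta m_\delta(m_\delta-1)=(d-4)^2-e^2 .
\end{equation}

The roots $E_\delta$ and $T_\theta$ have product $1$ with $\weyl$, so they are
simple. Suppose that $r$ is none of them. Then $m_\delta\ge0$ and $m(\theta)\le d$.
Each edge lies in four of the ten double trios, so
\[
0\le 4|m|\le10d .
\]
With the first equation in \eqref{eq:key}, this gives $4d\ge6+n-e^2$ and
$3d\le12+2(n-e^2)\le14$. The second equation then gives $d\le4-e$ and
$d\equiv e\bmod2$. Two possibilities remain. If $(d,e)=(2,0)$, then \eqref{eq:key}
shows that $m$ is a double edge. Otherwise $d=4-e$, so every $m_\delta$ is $0$
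or~$1$. In this case $m$ is a graph with $6-n$, $7-n$ or $10-n$ edges, according as
$d=2$, $3$ or $4$. We identify it by Lemma~\ref{lem:S}.

\emph{The case $d=2$.} Here $3\le|m|\le5$. Three edges with all valencies odd form a
perfect matching. Four edges with all valencies even form a square. If there are
five edges, then $u=\ba_0^*$, since no other $\ba_i^*$ lies in $R\dual$. So
$x\equiv c_0\bmod S$, and $m$ differs from a star by the empty graph or by
$K_{2,4}$. Such a graph is a star or $K_{3,3}$, and here it is a star.

\emph{The case $d=3$.} We have $n\ne0$, since $\bb^*\notin R\dual$. Five edges with
all valencies even form a pentagon. Six edges with all valencies odd have valencies
$3,3,3,1,1,1$, since $5,3,1,1,1,1$ is impossible. They form a tripod.

\emph{The case $d=4$.} If $n=0$, then $x\equiv(2,0)$, and the ten edges form $K_5$.
If $n=1$, then $x\equiv c_0+(2,0)$. As above $m$ is a star or $K_{3,3}$, and here it
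has nine edges.

Conversely, each $x$ in the table is glued to a vector $u$ of the shape shown. For
types $1,2,4,5,7,8$ this follows from Lemmas~\ref{lem:S}(a) and~\ref{lem:disc}(a).
For the other types, the same lemmas exclude the classes of $\bb_2^*$ and
$\ba_0^*+\bb_2^*$, and then $u^2\equiv-x^2\bmod2$ determines the shape by
\eqref{eq:classes}. Every row satisfies \eqref{eq:two}, so $x+u$ is a simple root.

For types $1$--$4$, either $x$ or $2x$ is a root of $S$. For the other types,
$-2/x^2$ is not the square of a rational number, so the wall is inner.

Each wall vector has product $1$ with some $E_\delta$ or $T_\theta$, and so is
primitive in $S\dual$. An isometry preserving $D$ therefore permutes the $25$ wall
vectors with $x^2=-2$. Their incidence graph is connected and bipartite, so the
isometry permutes the fifteen $E_\delta$. Two edges lie in one common double trio if
they meet, and in two if they do not. Hence the isometry permutes the stars, which
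are the sets of five pairwise meeting edges. It follows that it agrees with an
element of $\SSSS_6$ on the $E_\delta$, and then also on $h$.
\end{proof}

For distinct walls $x,y$, with simple roots $r=x+u$ and $r'=y+u'$, we have
\begin{equation}\label{eq:acute}
\intf{x,y}=\intf{r,r'}-\intf{u,u'},\qquad \intf{r,r'}\ge0,\qquad -\intf{u,u'}\ge0 .
\end{equation}

\section{The birational automorphism group}\label{sec:aut}

\subsection{Involutions attached to the inner walls}
For each inner wall $x$ we construct an involution $s_x\in\OG^+(S)$ such that
\begin{equation}\label{eq:sx}
s_x(x)=-x,\qquad s_x\text{ fixes the projection $\alpha_x$ of $\alpha$ to }x^\perp .
\end{equation}
The construction will commute with the action of $\SSSS_6$.

\subsubsection{Types $6$, $7$, $8$, $10$}
Let $s_x$ be the reflection in $x$. It is $z\mapsto z+2\intf{z,x}x$ for the first
three types and $z\mapsto z+8\intf{z,x}x$ for the last. It preserves $S$ because
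$2x\in S$, respectively $8x\in S$.

\subsubsection{Stars}
The surface $X$ is the focal surface of six congruences of lines of bidegree
$(2,3)$. The $\nu$th of them gives an involution $\sigma^{(\nu)}$ of $Y$ that
exchanges $E_{ij}$ and $T_{ij\nu}$ for $i,j\ne\nu$ \cite[\S4.2]{PartI}. For
$x=\St_\nu$ put $s_x=\sigma^{(\nu)}$. These twenty curves span $x^\perp$, and
$\alpha_x$ has product $1$ with each of them. So $s_x$ fixes $\alpha_x$ and sends $x$
to $\pm x$. The sign is minus, since otherwise $s_x$ would fix $\alpha$ and lie in
$\SSSS_6$.

\subsubsection{Tripods}
Let $t$ be a tripod. We write $i,j,k$ for its leaves, in any order, and $i',j',k'$ for
the vertices to which they are attached. Put
\[
\kappa=(i\,i')(j\,j')(k\,k')\in\SSSS_6,\qquad q=2h-\sum_{\delta\in t}E_\delta .
\]
Let $\delta\mapsto\delta^\dagger$ be the involution of the fifteen edges given by
\[
ii'\leftrightarrow j'k',\qquad ji'\leftrightarrow ki',\qquad jk\text{ fixed}.
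\]
Define
\[
s_t(h)=4q-h,\qquad
s_t(E_\delta)=\begin{cases}q-E_{\delta^\dagger}&(\delta\in t),\\
E_{\delta^\dagger}&(\delta\notin t).\end{cases}
\]
This is the permutation $\dagger$ of the $E_\delta$, composed with the map
$z\mapsto\frac12\intf{z,q}q-z$ on the span of $h$ and the six $E_\delta$ with
$\delta\in t$. Since $q^2=4$, it is an isometric involution of $S_0$ fixing $q$.

Let $y=(d,m)$ and $\lambda=\intf{y,q}=2d-m(t)$. Then $s_t(y)=(4\lambda-d,m')$, where
\begin{equation}\label{eq:st}
m'_\delta=\lambda-m_{\delta^\dagger}\quad(\delta\in t),\qquad
m'_\delta=m_{\delta^\dagger}\quad(\delta\notin t).
\end{equation}
This gives $s_t(t)=-t$ and $s_t(\alpha)=\alpha+8t$, and hence \eqref{eq:sx}. If $m$ is
a graph and $\lambda=1$, then $m'=(m\sd t)^\dagger$, where $\sd$ is the symmetric
difference. In particular
\[
s_t(T_{ijk})=T_{ijk},\qquad s_t(T_{iji'})=T_{ijj'} .
\]
The seven triples $ijk$ and $iji'$ generate all sets of vertices, because the pairs
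$ki'$ form a connected graph. So $s_t$ preserves $S$, by \eqref{eq:code}. The same
formula gives
\begin{equation}\label{eq:squares}
s_t[jk'|kj']=[jk'|kj'],\qquad s_t[ij'|i'k']=[ji'|j'k'] .
\end{equation}

\begin{remark}
The map $z\mapsto\frac12\intf{z,q}q-z$ is the formula of the classical Geiser
involution defined by the quadrics through six points of $\PP^3$. On a Kummer surface
a tripod is a Weber hexad, and $s_t$ plays the role that the Hutchinson--Weber
involution has in \cite{Ohashi}. The six pairs $\pm c_i$ are the counterpart of the six
classes of Weber hexads found there.
\end{remark}

\subsection{The generators}
Put $\pi_x=\pi(s_x)$.

\begin{lemma}\label{lem:pi}
We have $\pi_x=1$ for types $5,7,8,10$. For a square $[ab|cd]$ with remaining vertices
$e,f$ we have $\pi_x=(ab)(cd)(ef)$. For a tripod we have $\pi_x=\kappa$.
\end{lemma}

\begin{proof}
The permutation $\pi_x$ centralizes the stabilizer of $x$ in $\SSSS_6$. For types
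$5,7,10$ this stabilizer is $\SSSS_5$ or dihedral of order $10$, and its centralizer
is trivial. Vectors of types $7$ and $8$ have the same class in $S\dual/S$, so their
reflections act on it in the same way.

A square has class $c_i-c_j$. Its reflection exchanges $c_i$ and $c_j$ and fixes the
other generators. So $\pi_x$ has fifteen conjugates, and is a transposition or a
triple transposition. It is not a transposition, since $(12)$ fixes none of the pairs
$\pm c_1,\dots,\pm c_6$. As it commutes with $(ab)$ and $(cd)$, it is
$(ab)(cd)(ef)$.

The stabilizer $\SSSS_3$ of a tripod has centralizer $\{1,\kappa\}$. By the second
formula in \eqref{eq:squares}, $\pi_t$ conjugates $(ij')(i'k')(jk)$ to
$(ji')(j'k')(ik)$. So $\pi_t\ne1$.
\end{proof}

For an inner wall $x$ we define
\[
\gamma_x=s_x\pi_x,\qquad \bar x=\pi_x(x).
\]
Thus $\overline{[abcdef]}=[defabc]$, and $\bar x=x$ if $x$ is not a tripod.

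\begin{proposition}\label{prop:transitive}
The isometry $\gamma_x$ lies in $\Aut(Y)$, sends $D$ to its neighbor across $x$, and
has inverse $\gamma_{\bar x}$. The group $\Aut(Y)$ permutes the induced chambers in
$\nef$ simply transitively. For a tripod $t$, the order of $\gamma_t$ is infinite.
\end{proposition}

\begin{proof}
We have $\alpha_x=\alpha+cx$ with $c>0$. By \eqref{eq:acute} this point lies in the
relative interior of the wall $x$. So \eqref{eq:sx} shows that $\gamma_xD=s_xD$ is the
neighbor of $D$ across $x$. The wall is inner, so $\gamma_x$ preserves $\nef$. Since
$\pi(\gamma_x)=\pi_x^2=1$, we get $\gamma_x\in\Aut(Y)$ from \eqref{eq:aut}. Also
$\gamma_x^{-1}=\pi_xs_x=s_{\bar x}\pi_x=\gamma_{\bar x}$.

Any two chambers in $\nef$ are joined by a chain of neighbors in $\nef$, so the action
is transitive. The stabilizer of $D$ is $\SSSS_6\cap\ker\pi=1$.

The vector $t+\bar t$ is isotropic and has $d>0$, so it is positive on $\PPP_S$. Since
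$\gamma_t(\bar t)=-t$, the map $\gamma_t$ sends the half-space $\intf{z,\bar t}>0$ of
$\PPP_S$ onto the half-space $\intf{z,t}<0$. The second is contained in the first and
does not contain $\alpha$. Hence $\gamma_t$ has infinite order.
\end{proof}

\subsection{Double-plane involutions}
We now identify the generators geometrically. This subsection is not needed for the
relations. To a wall $x$ of type $6$, $8$, $9$ or $10$ we attach a class $p$ with
$p^2=2$:
\begin{equation}\label{eq:p}
\begin{array}{ll}
x=[ab|cd]:&p=3h-\sum_\delta E_\delta-T_{abe}-T_{abf},\\[2pt]
x=(ab):&p=h-E_{ab},\\[2pt]
x\text{ a tripod}:&p=2h-\sum_{\delta\in x}E_\delta-E_{jk},\\[2pt]
x\text{ a pentagon}:&p=3h-2\sum_{\delta\in x}E_\delta+E_{\delta_0}.
\end{array}
\end{equation}
Here $j,k$ are any two leaves of the tripod, and $\delta_0$ is any edge of the
pentagon.

\begin{proposition}\label{prop:double}
Each class $p$ in \eqref{eq:p} is nef and defines a double plane. For types $6,8,10$
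we have $\iota(p)=\gamma_x$. For a tripod $x$ we have $\iota(p)=\gamma_x\gamma_Q$,
where $Q=[jk'|kj']$.
\end{proposition}

\begin{proof}
\emph{Step 1: $p$ lies in $D$.} In each case $\intf{p,E_\delta}\ge0$. Let $y=(d,m)$ be
any other wall. We check that $\intf{p,y}\ge0$ and record the inner walls through $p$.

For a square, $p$ has degree $8$. Its weights are $2$ on $x$ and $ef$, $0$ on $ab$ and
$cd$, and $1$ elsewhere. We need the total weight of $y$ to be at most $4d$. A double
trio has weight $4$ or $8$, a star has weight $6$, and a matching or a double edge has
weight at most $6$. A square other than $x$ has weight less than $8$. For $d\ge3$ the
weight is at most $|m|+5<4d$. So $x$ is the only inner wall through $p$.

For a double edge, $\intf{p,y}=d-m_{ab}$, and the conclusion is the same.

For a tripod, $\intf{p,y}=2d-m(\Gamma)$, where $\Gamma=x\cup\{jk\}$. This graph has
seven edges and valencies at most $3$. It contains only one triangle, one square $Q$
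and one tripod $x$, and it has at most four edges in any double trio. So $p\in D$, and
the inner walls through $p$ are $x$ and $Q$.

For a pentagon, say $x=[12345]$ and $\delta_0=15$, we have
$\intf{p,y}=3d-2m(x)+m_{15}$. Here $m(x)\le3$ if $d=2$, and $m(x)\le4$ if $d=3$ and
$y\ne x$, and $m(x)\le5$ if $d=4$. So $p\in D$, and the inner walls through $p$ are the
mutually orthogonal walls $x$, $[13|24]$ and $[24|35]$.

\emph{Step 2: $p$ defines a double plane.} Suppose that $p=2F+Z$ as in
Proposition~\ref{prop:SD}, so that $\intf{p,Z}=0$. The degree $\intf{h,F}$ is even and
at least $3$. This excludes the double edge. In the other cases either $Z$ is some
$E_\delta$, or $x$ is a pentagon and $Z$ has degree $4$. In the last case $Z=p-2F$ has
even weights, so exactly three of them are non-zero, and these are $\pm2$. Now
consider $F=(p-Z)/2$. For a square it has a non-integral weight. For a tripod it has
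degree $4$ and its odd edges contain a triangle. For a pentagon it has two or four odd
edges. Each case contradicts Lemma~\ref{lem:S}(a).

\emph{Step 3: the stabilizer of $p$.} Let $H$ be generated by the $s_y$ for the inner
walls $y$ through $p$. It fixes $p$; for a tripod this holds because $s_x$ fixes $q$
and $E_{jk}$. The chambers in $\nef$ that contain $p$ are connected through inner walls
containing $p$, so they are the $sD$ with $s\in H$. Hence $\iota(p)=s\,\pi(s)^{-1}$ for
some $s\in H\setminus\{1\}$, and $\pi(s)$ fixes $p$.

For types $6$ and $8$, the only possibility is $s=s_x$. For the pentagon,
$H\cong(\Z/2\Z)^3$. The permutations $(13)(24)(56)$, $(24)(35)(16)$ and their product
all move the vertex $6$, so again $s=s_x$. For a tripod,
$H=\{1,s_x,s_Q,s_xs_Q\}$ by \eqref{eq:squares}. Both $\kappa$ and $\pi_Q$ move the
triangle of $\Gamma$, so $s=s_xs_Q$. Since $\kappa$ fixes $Q$, we obtain
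$\iota(p)=s_x\gamma_Q\kappa=\gamma_x\gamma_Q$.
\end{proof}

\subsection{Inner faces of codimension $2$}

\begin{lemma}\label{lem:faces}
Two inner walls $x,y$ meet in an inner face of codimension $2$ exactly in the following
cases.
\begin{enumerate}[\rm(a)]
\item They are orthogonal. The hyperplanes of the tessellation through the face are
then $x^\perp$ and $y^\perp$.
\item They are two squares with exactly one common edge, a square and a tripod with
exactly two, or two tripods with exactly four. The hyperplanes through the face are
then $x^\perp$, $y^\perp$ and $(x+y)^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:form} and \eqref{eq:acute}, the product of two distinct inner walls is
among the following values. Dots indicate steps of $1/2$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
&5&6&7&8&9&10\\ \hline
5&\frac12&0,1&0,2&0,1&0,1&\frac12,\frac32\\
6&&0,\frac12,1&0,1&0,1&0,\frac12,\dots&0,\frac12,\dots\\
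7&&&1&1,2&\frac12,\frac32&\frac12,\frac32\\
8&&&&1&\frac12,\frac32&\frac12,\frac32\\
9&&&&&\frac14,\frac34,\dots&\frac14,\frac34,\dots\\
10&&&&&&\frac14,\frac34,\dots
\end{array}
\]
The inequality $0<\intf{x,y}^2<x^2y^2$ leaves the three cases in (b) and the following
ones.
\[
\begin{array}{c|cccccc}
\text{type of }x&5&5&5&5&7,8&9\\
\text{type of }y&5&6,8&9&10&9&10\\
\intf{x,y}&1/2&1&1&1/2&1/2&1/4\\ \hline
\text{root}&x+y&2x+2y&2x+4y&2x+4y&x+2y&2x+2y
\end{array}
\]
The vector in the last row is a root of $S$ by Lemma~\ref{lem:S}(a), so these faces are
outer.

In (a) and (b), the simple roots $r,r'$ over $x,y$ are orthogonal by \eqref{eq:acute},
and $\intf{u,u'}=-\intf{x,y}$. In (a) they therefore lie in different components of the
diagram $J\cup\{r,r'\}$, and every root of this diagram projects to a multiple of $x$
or of $y$. In (b), Table~\ref{table:walls} and \eqref{eq:dual} show that their
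component is, respectively, the path
\[
\ba,r,\ba,r',\ba;\qquad \ba,r,\ba,r',\bb,\bb,\bb;\qquad \ba,r,\bb,\bb,\bb,r',\ba,
\]
with indices omitted. The positive roots of a path are the sums over its subpaths. So
their non-zero projections are $x$, $y$ and $x+y$. As $(x+y)^2$ is $-1$ or $-3/4$, none
of these is proportional to a root of $S$.
\end{proof}

Put $\varepsilon=0$ in case (a) and $\varepsilon=1$ in case (b). There are
$4+2\varepsilon$ chambers around the face. The two walls of $\gamma_xD$ through it are
defined by $-x$ and $y+\varepsilon x$. Thus $\gamma_x^{-1}$ carries the face to the inner
face of $D$ defined by $\bar x$ and
\[
x*y:=\pi_xs_x(y+\varepsilon x).
\]

\begin{lemma}\label{lem:rules}
The vector $x*y$ is the wall vector given by the following rules.
\begin{enumerate}[\rm(1)]
\item If $x$ has type $6$, $7$, $8$ or $10$, then $x*y=\pi_x(y)$.
\item If $x=\St_\nu$, then $y\mapsto x*y$ makes the exchanges
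\[
[\nu\mu|ab]\leftrightarrow[\nu\mu|cd],\qquad
\Co_\mu\leftrightarrow(\nu\mu),\qquad
[abc\nu ef]\leftrightarrow[afe\nu bc],
\]
where in each exchange distinct letters denote distinct vertices.
\item If $x$ is a tripod, then $x*y$ is the image of the graph $x\sd y$ under the
permutation of edges
\[
ii'\mapsto jk\mapsto j'k'\mapsto ii',\qquad ji'\mapsto ik' .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the reflection $s_x$ sends $y+\varepsilon x$ to $y$.

In (2), $x*y=\sigma^{(\nu)}(y)$ is primitive in $S\dual$, so it is a wall vector. It is
orthogonal to $x$ and has the same self-intersection as $y$. Its weight on an edge $ij$
not containing $\nu$ is $\intf{y,T_{ij\nu}}$. For the three graphs on the left, the
edges of non-zero weight obtained in this way are $\{\mu c,\mu d\}$, none, and
$\{bc,bf,ce\}$. This determines the square and the tripod. In the middle case it leaves
a double edge at $\nu$, which is $(\nu\mu)$ by symmetry.

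In (3), $y$ is a star or a square with three edges in $x$, a square with two, or a
tripod with four. In every case $\lambda=1+\varepsilon$ in \eqref{eq:st}. So
$s_x(y)-\varepsilon x$ has graph $(x\sd y)^\dagger$ and degree $4+\varepsilon-d$. In
particular it is primitive. The stated permutation is $\dagger$ followed by $\kappa$.
\end{proof}

Repeating this step, we obtain a cycle of the face $x\cap y$ from the recursion
\begin{equation}\label{eq:recursion}
x_0=\bar y,\qquad x_1=x,\qquad x_{i+1}=x_i*\overline{x_{i-1}} .
\end{equation}
It has length $l=4+2\varepsilon$ and ends with $x_l=\bar y$.

\begin{example}\label{ex:F14}
Let $x=[12|56]$ and $y=[134526]$. They have three common edges, so $\varepsilon=0$.
Rule (1), with $\pi_x=(12)(34)(56)$, gives $x_2=[234651]$. Rule (3) sends the edges
$14,25,35,56$ of $x_2\sd x_1$ to $23,13,24,14$, so $x_3=[12|34]$. Rule (1) sends
$\overline{x_2}=[651234]$ to $x_4=[256314]$, which is indeed $\bar y$.
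\end{example}

\subsection{Main Theorems}
We can now state the two theorems of Dolgachev and Shimada and complete their proofs.

\begin{theorem}\label{thm:gens}
The following $264$ automorphisms $\gamma_x$, numbered by the type of $x$, generate
$\Aut(Y)$.
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{4}
\item For the $6$ stars: the involutions $\sigma^{(\nu)}$ of the congruences of
bidegree $(2,3)$.
\item For the $45$ squares: the double-plane involutions of the classes
$h_6-T_{\theta}-T_{\theta'}$, where $h_6=3h-\sum E_\delta$ and $\theta\ne\theta'$. These
classes project the sextic model of $Y$ in $\PP^4$ from a line through two nodes.
\item For the $6$ graphs $\Co_\nu$: the Reye involutions.
\item For the $15$ double edges: the involutions of the projections of $X$ from its
nodes.
\item For the $120$ tripods $t$: the automorphisms
\[
\gamma_t=\iota\Bigl(2h-\sum_{\delta\in t}E_\delta-E_{jk}\Bigr)\,\gamma_{[jk'|kj']}.
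\]
They have infinite order and do not depend on the choice of the leaves $j,k$.
\item For the $72$ pentagons $x$: the double-plane involutions of the classes
$3h-2\sum_{\delta\in x}E_\delta+E_{\delta_0}$. They do not depend on the choice of
$\delta_0\in x$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\gamma_x$ generate by Proposition~\ref{prop:transitive} and
Theorem~\ref{thm:Poincare}. For types $5$ and $7$ we have $\gamma_x=s_x$. In type $7$
this is the reflection in $2h-\sum_{\delta\not\ni\nu}E_\delta$, which is the action of the
Reye involution \cite[\S6.4]{PartI}. The other descriptions are
Proposition~\ref{prop:double}.
\end{proof}

\begin{theorem}\label{thm:rels}
The chamber $D$ has $5235$ inner faces of codimension $2$. Under its symmetry group
$\SSSS_6$ they form the $19$ orbits of Table~\ref{table:faces}. A complete set of
relations among the generators of Theorem~\ref{thm:gens} consists of
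\[
\gamma_x^2=1\quad(x\text{ not a tripod}),\qquad
\gamma_{[abcdef]}\,\gamma_{[defabc]}=1,
\]
and the relations $\gamma_{x_1}\cdots\gamma_{x_l}=1$, where $(x_1,\dots,x_l)$ runs through
the rows of the table and their images under $\SSSS_6$. One such relation for each face
suffices.
\end{theorem}

\begin{table}[ht]
\[
\begin{array}{lrl}
\text{orbit}&\text{size}&\text{cycle $x_1,\dots,x_l$ of the face }x_1\cap\overline{x_l}\\ \hline
F_1&180&\St_1,\ [12|34],\ \St_2,\ Q\\
F_2&30&\St_1,\ (12),\ \St_1,\ \Co_2\\
F_3&30&\St_1,\ \Co_2,\ \St_1,\ (12)\\
F_4&360&\St_1,\ [256143],\ \St_2,\ [156234]\\
F_5&45&Q,\ [15|26],\ Q,\ [15|26]\\
F_6&180&Q,\ [12|35],\ [12|34],\ [12|46]\\
F_7&180&Q,\ [24|35],\ [13|46],\ Q,\ [24|35],\ [13|46]\\
F_8&360&Q,\ [26|35],\ [23|46],\ [12|34],\ [14|35],\ [15|46]\\
F_9&90&Q,\ \Co_4,\ Q,\ \Co_3\\
F_{10}&180&Q,\ (26),\ Q,\ (15)\\
F_{11}&360&Q,\ [246531],\ Q,\ [246531]\\
F_{12}&360&Q,\ [234156],\ [156243],\ Q,\ [134265],\ [256134]\\
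F_{13}&360&Q,\ [124563],\ [456312],\ Q,\ [124563],\ [456312]\\
F_{14}&720&Q,\ [234651],\ [12|34],\ [256314]\\
F_{15}&720&Q,\ [246351],\ [235614],\ Q,\ [235461],\ [246513]\\
F_{16}&360&Q,\ [15246],\ Q,\ [13526]\\
F_{17}&180&[123465],\ [14|23],\ [156432],\ [234561],\ [14|23],\ [456123]\\
F_{18}&180&[126453],\ [12|45],\ [456123],\ [126453],\ [12|45],\ [456123]\\
F_{19}&360&[123456],\ [26|34],\ [123645],\ [356241],\ [26|34],\ [356124]
\end{array}
\]
\caption{The inner faces; here $Q=[12|56]$}\label{table:faces}
\end{table}

\begin{proof}
We list the pairs in Lemma~\ref{lem:faces} up to $\SSSS_6$. By \eqref{eq:form}, the
orthogonal pairs are the following.
\begin{itemize}
\item A star and a square through its center ($F_1$, $45\cdot4$ pairs), the complement of
another star ($F_2$, $6\cdot5$), a double edge at its center ($F_3$, $6\cdot5$), or a
tripod whose triangle contains its center ($F_4$, $120\cdot3$).
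\item Two squares sharing two opposite edges ($F_5$, $45\cdot2/2$) or two adjacent edges
($F_6$, $45\cdot8/2$).
\item A square and a $K_5$ containing it ($F_9$, $45\cdot2$), or a square and one of its
edges doubled ($F_{10}$, $45\cdot4$).
\item A square and a tripod sharing a path of three edges, which contains two legs
($F_{11}$, $120\cdot3$) or one leg ($F_{14}$, $120\cdot6$).
\item A square and a pentagon sharing a path of three edges ($F_{16}$, $72\cdot5$).
\end{itemize}

Two squares with exactly one common edge cover six vertices ($F_7$, $45\cdot8/2$) or five
($F_8$, $45\cdot16/2$). A square with exactly two edges in a given tripod is determined by
those edges. They are two sides of the triangle ($F_{12}$, $120\cdot3$), two legs
($F_{13}$, $120\cdot3$), or a leg and an adjacent side ($F_{15}$, $120\cdot6$).

It remains to treat two tripods. The map $y\mapsto t*y$ is a bijection from the walls
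forming an inner face with $t$ to those forming one with $\bar t$. It preserves
$\varepsilon$ and commutes with the stabilizer $\SSSS_3$ of $t$. For $\varepsilon=1$ it
changes $d$ to $5-d$, and so exchanges squares and tripods. Hence the tripods with four
edges in $t$ form three $\SSSS_3$-orbits, of sizes $3,3,6$. Three have the same triangle as
$t$, three have the same legs, and six have neither. These conditions are symmetric in the
two tripods. They give $F_{17}$, $F_{18}$ and $F_{19}$, of sizes $120\cdot3/2$,
$120\cdot3/2$ and $120\cdot6/2$.

The sizes add up to $5235$. In each row of the table, $(x_1,\overline{x_l})$ is a pair of
the kind just described. The other entries follow from \eqref{eq:recursion}, each by one
use of Lemma~\ref{lem:rules}, as in Example~\ref{ex:F14}. Now apply
Proposition~\ref{prop:transitive} and Theorem~\ref{thm:Poincare}.
\end{proof}

\begin{remark}
In \cite{DS} isometries act on the right, so all products appear there in the opposite
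order. The square $[ab|cd]$ is indexed there by the two double trios $abe|cdf$ and
$abf|cde$. The tripod $\bar t$ is described there as the other tripod with the same three
double trios $ij'k'|i'jk$ as $t$. With this dictionary, Table~\ref{table:faces} agrees row
by row with the list of relations in \cite{DS}.
\end{remark}

\end{document}
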